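\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathcal A}
\newcommand{\Ps}{\mathcal P_s}
\newcommand{\Hm}{\mathrm H}
\newcommand{\ii}{\mathrm i}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\epsilon}
\newcommand{\saw}[1]{(\!(#1)\!)}

\begin{document}

\title{Sharp lower bounds for symmetric Reeb orbits on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abreu, Liu and Macarini asked whether a contact form on the standard sphere $S^{2n+1}$ invariant under a free unitary $\Z_p$-action has at least $n+1$ simple symmetric closed Reeb orbits. They found two when the form is dynamically convex. We obtain the sharp bound $n+1$ for all dynamically convex forms, possibly degenerate, provided that $p$ avoids finitely many prime factors depending only on $n$. For non-degenerate forms we obtain the same bound with no convexity or index assumption, for a class of actions that contains the diagonal action for every $p\geq4$.
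\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $n\geq1$ and let $\alpha$ be a contact form defining the standard contact structure of $S^{2n+1}\subset\C^{n+1}$. Its Reeb flow is the Hamiltonian flow on a star-shaped energy level, and it is conjectured to have at least $n+1$ simple closed orbits.

Most results on this conjecture restrict the Conley--Zehnder indices. The form is \emph{dynamically convex} if all its closed orbits have index at least $n+2$, as happens on strictly convex levels. Following the work of Long and Zhu \cite{LZ} on convex levels, the bound $\lceil(n+1)/2\rceil+1$ was proved for dynamically convex forms in \cite{DL,GG}, and \c{C}ineli, Ginzburg and G\"urel \cite{CGG} raised it to $n+1$. For non-degenerate forms, $n+1$ orbits are known under much weaker index conditions; see \cite{AM2,FZ} for the latest results. With no index condition, it is open whether every non-degenerate form on $S^5$ has three closed orbits \cite{AM2}.

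We are concerned with the symmetric version of the problem. Fix $p\geq2$ and integers $\ell_0,\dots,\ell_n$ coprime to $p$, the \emph{weights}. The map
\[
\psi(z_0,\dots,z_n)=\big(e^{2\pi\ii\ell_0/p}z_0,\dots,e^{2\pi\ii\ell_n/p}z_n\big)
\]
generates a free $\Z_p$-action on the sphere. Suppose that $\psi^*\alpha=\alpha$. A closed orbit is \emph{symmetric} if $\psi$ preserves its image, and $\Ps$ denotes the set of simple symmetric closed orbits.

\medskip
\noindent{\bf Question} (Abreu, Liu and Macarini \cite{ALM}){\bf.} Does every invariant contact form satisfy $\#\Ps\geq n+1$?
\medskip

Irrational ellipsoids show that this would be optimal. The bound $n+1$ is known for certain actions under pinching conditions \cite{Gi,AM1}. Without pinching, Zhang \cite{Zh} proved $\#\Ps\geq2$ for convex levels, and Liu and Zhang \cite{LiZ} did so for dynamically convex forms when $p=2$. The main theorems of \cite{ALM} give, for all $p$, that $\#\Ps\geq1$ always and $\#\Ps\geq2$ under dynamical convexity. The results of \cite{CGG} concern flows with finitely many closed orbits in total. They give no bound on $\#\Ps$ when there are infinitely many non-symmetric orbits.

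Our first result replaces the bound $2$ of \cite{ALM} by $n+1$.

\begin{theorem}\label{thm:convex}
For every $n\geq1$ there is a number $p_0(n)$ with the following property. If all prime factors of $p$ exceed $p_0(n)$, then for any weights, every invariant dynamically convex contact form on $S^{2n+1}$ has at least $n+1$ simple symmetric closed orbits.
\end{theorem}

Thus, in each dimension, the Question has a positive answer for dynamically convex forms and all but finitely many primes $p$. The form may be degenerate, and the index bound is used only for the simple symmetric orbits. The number $p_0(n)$ is effective, but very large.

Our second result covers small values of $p$ as well, and it trades dynamical convexity for non-degeneracy.

\begin{theorem}\label{thm:nondeg}
Let $\alpha$ be an invariant contact form on $S^{2n+1}$ whose symmetric closed orbits, including their iterates, are non-degenerate. Then $\alpha$ has at least $n+1$ simple symmetric closed orbits in each of the following cases:
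\begin{enumerate}
\item[(i)] $p\geq4$ and $\ell_0=\dots=\ell_n$;
\item[(ii)] $p$ is a prime power dividing none of the numbers $\ell_i+\ell_j$ and $\ell_i+2\ell_j$, $0\leq i,j\leq n$.
\end{enumerate}
\end{theorem}

Nothing is assumed here about indices or mean indices. To our knowledge, even the resulting bound on the total number of closed orbits is new. The Question remains open in general. In particular, neither theorem covers $p=2$ or $p=3$.

The proofs use a filtered homology attached to each generator $a$ of the fundamental group of the lens space $S^{2n+1}/\Z_p$. From \cite{CGG}, which builds on Shelukhin's work \cite{Sh}, we take the idea of combining the Smith inequality, a bound on the lifetime of homology classes \cite{GS} and index recurrence \cite{LZ,GG} to show that such a homology is one-dimensional. The usual recurrence, however, leads to contractible iterates, where the non-symmetric orbits interfere. For Theorem \ref{thm:convex} we replace it by a one-sided recurrence that is uniform in $\alpha$, and then count orbits by comparing the classes $a$ and $-a$. Theorem \ref{thm:nondeg} follows from a new identity between the weights and the homotopy classes of the orbits, Proposition \ref{prop:identity}. We work throughout with finite dimensional Morse theory, in the spirit of \cite{Vi}.

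\medskip
\noindent{\bf Organization of the paper.} Section \ref{sec:index} fixes notation and recalls the index iteration formula. Section \ref{sec:model} constructs the filtered homology and establishes its properties. Theorem \ref{thm:convex} is proved in Section \ref{sec:convex} and Theorem \ref{thm:nondeg} in Section \ref{sec:nondeg}.

\section{Closed orbits on the lens space and their indices}\label{sec:index}

\subsection{Conventions}
We write $\{x\}$ for the fractional part of $x$. We put $\saw{x}=\{x\}-\frac12$ for $x\notin\Z$ and $\saw{x}=0$ for $x\in\Z$; this function is odd. Let $\ell=\ell_0+\dots+\ell_n$, and for $a$ in the group of units $\Z_p^\times$ set
\begin{equation}\label{eq:da}
d_a=2\sum_{i=0}^n\saw{a\ell_i/p}.\qquad\text{Then}\quad d_{-a}=-d_a,\quad d_a\equiv 2a\ell/p-(n+1)\pmod 2.
\end{equation}

Let $H:\C^{n+1}\to\R$ be the Hamiltonian, homogeneous of degree two, whose flow $\phi^t$, given by $\dot z=\ii\nabla H(z)$, restricts on $H^{-1}(1)$ to the Reeb flow. It is $\psi$-invariant, it is smooth and positive away from $0$, and $\nabla H$ has a global Lipschitz constant $L$.

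A loop in the lens space has \emph{class} $a\in\Z_p$ if its lifts join $z$ to $\psi^az$. By \cite[Proposition 4.1]{ALM}, $\Ps$ is in bijection with the set of simple closed Reeb orbits on the lens space whose class lies in $\Z_p^\times$. Such an orbit $\ga$ corresponds to the lift of $\ga^p$.

\emph{We assume from now on that $N=\#\Ps$ is finite.} Let $\ga_1,\dots,\ga_N$ be these orbits on the lens space, $T_j$ their periods, $a_j$ their classes, and $b_j$ integers with $a_jb_j\equiv1\pmod p$. The closed orbits of class $a\in\Z_p^\times$ are exactly the $\ga_j^k$ with $k\equiv ab_j\pmod p$. We call $t>0$ \emph{regular} for $a$ if it is not the period of one of them.

\subsection{Indices}
Let $\ga$ be a closed orbit of period $T$ and class $a$, with $a$ represented by an integer, and let $z$ be the initial point of a lift. Consider the symplectic path
\[
\Psi(s)=\operatorname{diag}\big(e^{-2\pi\ii sa\ell_i/p}\big)\circ d\phi^{sT}(z),\qquad s\in[0,1].
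\]
Its endpoint is the direct sum of the identity of a plane and the linearized Poincar\'e map $P$ of $\ga$. With $\mu_{CZ}$ the lower semicontinuous extension of the Conley--Zehnder index, define
\[
\mu(\ga)=\mu_{CZ}(\Psi)+1+2a\ell/p,\qquad \nu(\ga)=\dim\ker(P-\mathrm{Id}),\qquad \Delta(\ga)=\lim_{k\to\infty}\mu(\ga^k)/k.
\]
The index $\mu$ does not depend on the representative $a$, and it is the usual index when $\ga$ is contractible. The path of $\ga^k$, with representative $ka$, is the $k$-th iterate of $\Psi$.

Let $g(x)=2\lceil x\rceil-2x-1$. This function is $1$-periodic with mean zero, and $g(x)\geq1-2x$ for $x>0$, with equality on $(0,1]$. Long's iteration formula \cite[Theorems 8.3.1 and 9.3.1]{Lo} provides $r\leq n$ real numbers $\theta_1,\dots,\theta_r$ such that
\begin{equation}\label{eq:iteration}
\mu(\ga^k)=k\Delta(\ga)+\sum_{i=1}^r g(k\theta_i)\qquad\text{for all }k\geq1.
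\end{equation}
The numbers $e^{2\pi\ii\theta_i}$ are eigenvalues of $P$, each unit eigenvalue being repeated according to its splitting number $S^-$. We also use the standard bounds \cite[Chapter 10]{Lo}
\begin{equation}\label{eq:mean}
k\Delta(\ga)-n\leq\mu(\ga^k)\leq\mu(\ga^k)+\nu(\ga^k)\leq k\Delta(\ga)+n.
\end{equation}
Finally, set $c_j=\Delta(\ga_j)/T_j$, so that an iterate of $\ga_j$ of period $t$ has mean index $c_jt$.

\section{Filtered homology and Smith theory}\label{sec:model}

\subsection{Finite dimensional reduction}
Fix $a\in\Z_p^\times$. On the space of $H^{1/2}$-loops $z:S^1=\R/\Z\to\C^{n+1}$ with $z(s+1/p)=\psi^az(s)$, consider
\[
\A_t(z)=Q(z)-pt\int_0^1H(z)\,ds,\qquad Q(z)=\frac12\int_0^1\langle-\ii\dot z,z\rangle\,ds=\pi\sum_w w|z_w|^2.
\]
Here $z_w$ is the Fourier coefficient of frequency $w$, and the frequency $0$ does not occur. The functional is invariant under $S^1$ and homogeneous of degree two. Up to positive multiples, its non-zero critical points form one circle for each orbit $\ga_j^k$ of class $a$ and period $t$. This circle has isotropy group $\Z_k$.

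We apply the saddle point reduction of Amann, Conley and Zehnder; see \cite{CZ} and \cite[Chapter 4]{Lo}. Let $t$ vary in a bounded interval and let $K$ be large. Let $E$ be the space of loops with frequencies $|w|\leq K$, and $E^-\subset E$ the part with $w<0$. Both have even real dimension. The functional $\A_t$ is uniformly convex in the component $y_+$ with $w>K$ and uniformly concave in the component $y_-$ with $w<-K$. Therefore
\[
F_t(x)=\min_{y_+}\max_{y_-}\A_t(x+y_++y_-),\qquad x\in E,
\]
is attained at a unique saddle point $z_t(x)$, which depends continuously on $(t,x)$ in $H^1$.

The function $F_t$ is invariant, homogeneous of degree two and of class $C^{1,1}$, and its critical points correspond to those of $\A_t$. It is smooth near its non-zero critical points, because there $z_t(x)$ avoids the origin. Moreover $\partial_tF_t(x)=-p\int H(z_t(x))\,ds<0$ for $x\neq0$. The Morse index differs from $\mu_{CZ}$ by a constant \cite[Section 6.1]{Lo}, which can be read off at $t=0$. Thus the critical points of an orbit $y$ have nullity $\nu(y)+2$ and Morse index
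\begin{equation}\label{eq:morse}
\dim E^-+\mu(y)-1-d_a.
\end{equation}

The open cones $Y_t=\{F_t<0\}$ increase with $t$. For regular $t<t'$, $e\in d_a+\Z$ and coefficients in a field, define
\[
V_e^a(t)=\Hm_{e-d_a+\dim E^-}(E,Y_t),\qquad W_e^a(t,t')=\Hm_{e-d_a+\dim E^-}(Y_{t'},Y_t).
\]
There is an exact sequence
\begin{equation}\label{eq:les}
\cdots\to W^a_e(t,t')\to V^a_e(t)\to V^a_e(t')\to W^a_{e-1}(t,t')\to\cdots.
\end{equation}
Enlarging $K$ suspends the pairs $(E,Y_t)$ by the new negative modes, compatibly with the inclusions. So these groups and maps do not depend on $K$, which we always take as large as needed. For small $t$, the space $V^a(t)$ is one-dimensional and lies in degree $d_a$.

\subsection{Local homology}\label{sec:local}
On the unit sphere of $E$, the equation $F_t(x)=0$ defines $t$ as an invariant $C^{1,1}$ function of $x$. Its sublevels are given by the $Y_t$, and its critical circles are those described above. Hence Gromoll--Meyer theory \cite{GM} applies.

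The space $V^a(t)$ does not change along an interval of regular values. If $(t,t')$ contains exactly one non-regular value $t_0$, then $W^a(t,t')$ is the direct sum, over the orbits $y=\ga_j^k$ of class $a$ and period $t_0$, of the homologies of
\begin{equation}\label{eq:local}
S^1\times_{\Z_k}(U,U^-).
\end{equation}
The same holds equivariantly. Here $(U,U^-)$ is an invariant Gromoll--Meyer pair for $F_{t_0}$ on a slice to the critical circle in the sphere. By \eqref{eq:morse}, the summand of $y$ is supported in the degrees $[\mu(y)-1,\mu(y)+\nu(y)]$. It has Euler characteristic zero, since \eqref{eq:local} is a mapping torus. Consequently
\begin{equation}\label{eq:euler}
\sum_e(-1)^{e-d_a}\dim V^a_e(t)=1\qquad\text{for all regular }t.
\end{equation}
Over $\Q$, the homology of \eqref{eq:local} is the free $\Hm_*(S^1)$-module on $\Hm_*(U,U^-;\Q)^{\Z_k}$. We denote the dimension of the latter space by $h(y)$.

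Let $q$ be coprime to $p$. The loops of class $qa$ fixed by $\Z_q\subset S^1$ are the loops $z(q\,\cdot)$ with $z$ of class $a$, and $\A_{qt}(z(q\,\cdot))=q\A_t(z)$. By uniqueness of the saddle point,
\begin{equation}\label{eq:fixed}
F_{qt}|_{E^{\Z_q}}=qF_t,
\end{equation}
where the left side refers to the class $qa$ and the cut-off $K$, and the right side to $a$ and $K/q$. The next lemma is the classical Gromoll--Meyer argument.

\begin{lemma}\label{lem:periodic}
Let $k$ be coprime to $p$ and let $k'$ divide $k$. If $k\equiv k'\pmod2$ and $\nu(\ga_j^k)=\nu(\ga_j^{k'})$, then $h(\ga_j^k)=h(\ga_j^{k'})$.
\end{lemma}

\begin{proof}
By \eqref{eq:fixed}, the fixed set of $\Z_{k/k'}$ in a slice for $\ga_j^k$ is a slice for $\ga_j^{k'}$. As the nullities agree, the Hessian is non-degenerate in the normal directions. By the equivariant splitting lemma, the two local homologies differ by a Thom isomorphism. The generator of $\Z_k$ has no eigenvalue $\pm1$ on the normal space, since the parity assumption would force an eigenvector to be fixed by its $k'$-th power. So the generator preserves the orientation of the negative normal space, and the isomorphism is equivariant.
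\end{proof}

\subsection{The Smith inequality}
Let $q$ be a prime not dividing $p$, and use coefficients in $\F_q$. Call an $S^1$-pair $X$ \emph{formal} if the Serre spectral sequence of its Borel construction degenerates. In that case $\Hm^*_{S^1}(X)\cong\Hm^*(X)\otimes\F_q[u]$ as a module over $\Hm^*(BS^1)=\F_q[u]$.

\begin{proposition}\label{prop:smith}
Let $qt$ be regular for $qa$, let $X=(E,Y_{qt})$ be the corresponding pair, and let $X'$ be its $\Z_q$-fixed pair. Then $t$ is regular for $a$ and
\[
\dim V^a(t;\F_q)\leq\dim V^{qa}(qt;\F_q).
\]
The pair $X'$ is formal, and so is $X$ if equality holds. The restriction $\Hm^*_{S^1}(X)\to\Hm^*_{S^1}(X')$ is an isomorphism in large degrees.
\end{proposition}

\begin{proof}
Regularity is clear, and $X'$ computes $V^a(t)$ by \eqref{eq:fixed}. For large $i$, the localization theorem \cite[Chapter VII]{Br} gives $\Hm^i_{\Z_q}(X)\cong\Hm^i_{\Z_q}(X')$, a space of dimension $\dim\Hm^*(X')$. The Borel construction for $\Z_q$ is a circle bundle over that for $S^1$, with Euler class $qu=0$. The Gysin sequence then gives the last assertion, together with
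\[
\dim\Hm^*(X')=\dim\Hm^i_{S^1}(X)+\dim\Hm^{i-1}_{S^1}(X).
\]
By the spectral sequence, the right side is at most $\dim\Hm^*(X)$. A first non-zero differential would be $u$-linear on a free module, so it would make this inequality strict. The same argument applies with $X'$ in place of $X$.
\end{proof}

\subsection{Homology classes have bounded lifetime}
The following is the analogue of a result of Ginzburg and Shon \cite{GS} on symplectic homology. We give a direct proof.

\begin{proposition}\label{prop:bars}
There is $C>0$ such that, over any field, the map $V^a(t)\to V^a(t')$ vanishes whenever $t,t'$ are regular and $t'\geq t+C$.
\end{proposition}

\begin{proof}
For a smooth $1/p$-periodic function $\tau\geq0$, define $\A_\tau(z)=Q(z)-p\int\tau H(z)\,ds$, and define $F_\tau$ and $Y_\tau$ as before. If the mean of $\tau$ is regular, then $F_\tau$ has no non-zero critical point. By homogeneity, $0$ is then a regular value of $F_\tau$ on the unit sphere. Let $\tau$ have mean $t$ and put $\tau'=\tau+t'-t$. Deforming $\tau$ linearly to the constant $t$ gives an isotopy from $(Y_{\tau'},Y_\tau)$ to $(Y_{t'},Y_t)$. It therefore suffices to find one such $\tau$ for which $Y_\tau$ is contractible in $Y_{\tau'}$.

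Write $\|\cdot\|$ for the $L^2$-norm. Fix a smooth loop $\zeta_0$ of class $a$ that vanishes on an open arc and has $\|\zeta_0\|=1$ and $Q(\zeta_0)>2$. A bump function times a high Fourier mode will do. Put $B=\|\dot\zeta_0\|+1$, and choose $\tau$ of mean $t$ with $\tau\zeta_0=0$. For large $K$, the normalized projection $\zeta\in E$ of $\zeta_0$ satisfies
\[
\|\zeta\|=1,\qquad 2\leq Q(\zeta)\leq B/2,\qquad\|\dot\zeta\|\leq B,\qquad pL\|\tau\zeta\|\leq1.
\]
Since $|H(z+v)-H(z)|\leq L|v|(|z|+|v|)$, for all loops $z$ and $r\in\R$ we get
\[
|\A_\tau(z+r\zeta)-\A_\tau(z)-r^2Q(\zeta)|\leq(B+1)|r|\,\|z\|+r^2.
\]
Put $B'=(B+1)^2$. If $z$ is $L^2$-orthogonal to $\zeta$, it follows that
\[
\A_\tau(z)-B'\|z\|^2\leq\A_\tau(z+r\zeta)\leq\A_\tau(z)+B'\|z+r\zeta\|^2.
\]
Hence $\A_\tau(z'')\leq\A_\tau(z')+2B'\|z''\|^2$ whenever $z''-z'\in\R\zeta$.

Choose $C$ with $pCH(z)\geq(2B'+1)|z|^2$ on $\C^{n+1}$; it does not depend on $t$. Then $\A_{\tau'}(z+r\zeta)\leq\A_\tau(z)-\|z+r\zeta\|^2$ for all $z$ and $r$. Taking the minimax gives
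\[
F_{\tau'}(x+r\zeta)\leq F_\tau(x)-\|x+r\zeta\|^2\qquad\text{for all }x\in E,\ r\in\R.
\]
So the homotopy $(1-r)x+r\zeta$, $r\in[0,1]$, contracts $Y_\tau$ inside $Y_{\tau'}$.
\end{proof}

Together with \eqref{eq:les} and Section \ref{sec:local}, this has the following consequence.

\begin{corollary}\label{cor:support}
Let $t>C+1$ be regular and let $V^a_e(t)\neq0$ over some field. Then there are orbits $y_+$ and $y_-$ of class $a$, with periods in $(t,t+C+1)$ and $(t-C-1,t)$ respectively, such that
\[
\mu(y_+)-1\leq e\leq\mu(y_+)+\nu(y_+),\qquad\mu(y_-)\leq e\leq\mu(y_-)+\nu(y_-)+1.
\]
\end{corollary}

\section{Proof of Theorem \ref{thm:convex}}\label{sec:convex}

We begin with the recurrence lemma. What matters is that $\eta$ does not depend on the $v_i$.

\begin{lemma}\label{lem:recurrence}
For every integer $R\geq1$ and $\ep\in(0,1)$ there is $\eta=\eta(R,\ep)\in(0,\ep)$ with the following property. For any positive numbers $v_1,\dots,v_R$, the set of $t>0$ such that $\eta<\{tv_i\}<\ep$ for all $i$ meets every sufficiently long interval in $(0,\infty)$.
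\end{lemma}

\begin{proof}
The condition is open, and a linear flow on a torus is minimal on each orbit closure. So it suffices to find one $t$. Assume $v_1\geq\dots\geq v_R$. We argue by induction on $R$, requiring in addition that $tv_R<\ep$. For $R=1$ take $\eta=\ep/4$ and $t=\ep/(2v_1)$.

For $R>1$, let $t_0$ and $\eta'=\eta(R-1,\ep/2)$ be given by the induction hypothesis for $v_1,\dots,v_{R-1}$. Then $0<t_0v_R<\ep/2$. Put $A=\lceil2/\eta'\rceil$ and $\eta=\ep/(2A^{R-1})<\eta'/2$. By Dirichlet's theorem there is an integer $1\leq m\leq A^{R-1}$ such that each $m\eta v_i/v_R$ with $i<R$ lies within $\eta'/2$ of an integer. For $t=t_0+m\eta/v_R$ we get $\eta'/2<\{tv_i\}<\ep$ if $i<R$, and $\eta<tv_R<\ep$.
\end{proof}

Now set
\[
R=n(2^{n+1}+n+1),\qquad\ep=\frac1{10\,n\,3^{n+1}},\qquad\eta=\eta(R,\ep),\qquad p_0(n)=\lceil1/\eta\rceil^R,
\]
and $\delta=(4n+4)\ep<1/10$. Assume that all prime factors of $p$ exceed $p_0(n)$; in particular $p$ is odd. Assume also that $\mu(\ga_j^p)\geq n+2$ for all $j$, so that $c_j>0$ by \eqref{eq:mean}. \emph{Suppose, for a contradiction, that $N\leq n$.}

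Let $O_j$ consist of $2$ and of those orders of roots of unity in the spectrum of the Poincar\'e map of $\ga_j$ that are coprime to $p$. Then $\#O_j\leq n+1$. For $S\subset O_j$, let $o_S$ be the least common multiple of $S$, with $o_\emptyset=1$. Let $b_{j,S}$ be an integer inverse to $o_Sa_j$ modulo $p$, with $b_{j,\emptyset}=b_j$. Let $\theta_{j,i}$ be the numbers in \eqref{eq:iteration} for $\ga_j$, and let $\rho_{j,i}\in(0,1]$ be congruent to $p\theta_{j,i}$ modulo $1$. Consider the two lists
\[
v:\quad\frac1{p\,o_ST_j},\quad\frac{\rho_{j,i}}{pT_j},\quad\frac{c_j}2;
\qquad\qquad
w:\quad\frac{b_{j,S}}p,\quad b_j\Big(\theta_{j,i}-\frac{\rho_{j,i}}p\Big),\quad\frac\ell p.
\]
Each list has at most $R$ entries, and the entries of the first are positive.

By Dirichlet's theorem there is an integer $1\leq a\leq p_0(n)$ such that $aw$ lies within $\eta$ of an integer for every $w$ in the second list. By our assumption on $p$, \emph{the number $a$ is a unit modulo $p$}. We fix this $a$.

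Call $t>0$ \emph{recurrent} if $\eta<\{tv\}<\ep$ for every $v$ in the first list. By Lemma \ref{lem:recurrence}, every sufficiently long interval contains a recurrent value. For recurrent $t$,
\begin{equation}\label{eq:recurrent}
0<\{tv\pm aw\}<2\ep\qquad\text{for all $v$ and $w$ in the lists.}
\end{equation}

\begin{lemma}\label{lem:gap}
Let $a'=\pm a$. Every recurrent $t$ is regular for $a'$. If $\ga_j^k$ has class $a'$ and period greater than $t$, then $\mu(\ga_j^k)\geq c_jt+n+2-\delta$.
\end{lemma}

\begin{proof}
We drop the index $j$. Let $k\equiv a'b\pmod p$ and put $\xi=k/p-t/(pT)$. By \eqref{eq:recurrent}, $0<\{-\xi\}<2\ep$. Thus $kT\neq t$, and if $kT>t$ then $\xi>1-2\ep$.

Assume the latter. Since $\theta_i-\rho_i/p\in\frac1p\Z$, condition \eqref{eq:recurrent} gives
\[
k\theta_i=k\Big(\theta_i-\frac{\rho_i}p\Big)+\frac{\rho_it}{pT}+\rho_i\xi\equiv x_i+\rho_i\xi\pmod1,\qquad\text{with }0<x_i<2\ep.
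\]
As $x_i+\rho_i\xi>0$, we obtain $g(k\theta_i)\geq1-4\ep-2\rho_i\xi$. Also $k\Delta(\ga)=ct+p\Delta(\ga)\xi$, and \eqref{eq:iteration} gives $p\Delta(\ga)-2\sum_i\rho_i=\mu(\ga^p)-r$. Therefore
\begin{align*}
\mu(\ga^k)&\geq ct+\xi\big(\mu(\ga^p)-r\big)+r-4r\ep\\
&\geq ct+(1-2\ep)(n+2-r)+r-4r\ep\ \geq\ ct+n+2-\delta.\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{prop:one}
Let $a'=\pm a$. If $t$ is recurrent and large, and $V^{a'}_e(t)\neq0$ over some field, then for some $j$
\begin{equation}\label{eq:pinch}
c_jt+n+1-\delta\leq e<c_jt+n+1.
\end{equation}
Moreover, $\dim V^{a'}(t;\Q)=1$ for every regular $t>0$.
\end{proposition}

\begin{proof}
Let the orbits $y_+$ and $y_-$ of Corollary \ref{cor:support} be iterates of $\ga_j$ and $\ga_{j'}$. By \eqref{eq:mean}, both $e-c_jt$ and $e-c_{j'}t$ are bounded independently of $t$. So $c_j=c_{j'}$ if $t$ is large. Lemma \ref{lem:gap} applied to $y_+$ gives the lower bound in \eqref{eq:pinch}, and \eqref{eq:mean} applied to $y_-$ gives the upper bound.

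By \eqref{eq:da}, the integer $e-d_{a'}$ is congruent modulo $2$ to
\[
(e-c_jt-n-1)+2\{c_jt/2-a'\ell/p\}.
\]
By \eqref{eq:recurrent} and \eqref{eq:pinch}, this number lies in $(-\delta,4\ep)$. So $e-d_{a'}$ is even. Now \eqref{eq:euler} shows that $\dim V^{a'}(t)=1$ over every field, for all large recurrent $t$.

Let $I$ be any open interval of regular values, and choose a prime $q\equiv1\pmod p$. For large $m$, the interval $q^mI$ contains a large recurrent $t$. Applying Proposition \ref{prop:smith} $m$ times gives $\dim V^{a'}(t/q^m;\F_q)\leq1$. By the universal coefficient theorem and \eqref{eq:euler}, the dimension over $\Q$ is $1$ on $I$.
\end{proof}

Let $e^{a'}(t)$ be the degree in which $V^{a'}(t;\Q)$ lies.

\begin{lemma}\label{lem:stairs}
Every orbit $y$ of class $a'=\pm a$ has $h(y)\leq1$. Moreover $e^{a'}(t)=d_{a'}+2\sum_yh(y)$, where $y$ runs over the orbits of class $a'$ and period less than $t$.
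\end{lemma}

\begin{proof}
Let $(t,t')$ contain exactly one non-regular value. By \eqref{eq:les}, the space $W=W^{a'}(t,t';\Q)$ has dimension at most $2$. So the sum of the numbers $h(y)$ at this level is $0$ or $1$. If it is $0$, the degree does not change.

If it is $1$, then \eqref{eq:les} reduces to $0\to V^{a'}_{*+1}(t')\to W_*\to V^{a'}_*(t)\to0$, and $W$ has a basis of the form $x$, $[S^1]\cdot x$. The map $W\to V^{a'}(t)$ commutes with the action of $[S^1]$, which vanishes on the one-dimensional target. So $x$ maps to a generator of $V^{a'}(t)$, and $[S^1]\cdot x$ is the image of a generator of $V^{a'}(t')$. Thus $e^{a'}(t')=e^{a'}(t)+2$.
\end{proof}

It remains to count. For $k$ coprime to $p$, let $S(k)$ be the set of elements of $O_j$ that divide $k$. Lemma \ref{lem:periodic} gives $h(\ga_j^k)=h(\ga_j^{o_{S(k)}})$. By the Chinese remainder theorem, there is $k'\equiv ab_j\pmod p$ with $S(k')=S(k)$. Hence $h(\ga_j^k)\leq1$ for all $k$ coprime to $p$. Define
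\[
m_{j,S}=\sum_{S'\subset S}(-1)^{\#(S\setminus S')}\,h(\ga_j^{o_{S'}}).
\]
By M\"obius inversion and the bound $|m_{j,S}|\leq2^{\#S}$,
\begin{equation}\label{eq:mobius}
h(\ga_j^k)=\sum_{S:\ o_S\mid k}m_{j,S},\qquad\sum_Sm_{j,S}=h\big(\ga_j^{o_{O_j}}\big)\leq1,\qquad\sum_S|m_{j,S}|\leq3^{n+1}.
\end{equation}

Put $x_{j,S}=t/(p\,o_ST_j)$. Writing $k=o_Sk''$ and counting the values of $k''/p$, we obtain from Lemma \ref{lem:stairs}
\begin{equation}\label{eq:count}
e^{\pm a}(t)=d_{\pm a}+2\sum_{j,S}m_{j,S}\,\#\Big((0,x_{j,S})\cap\big(\pm ab_{j,S}/p+\Z\big)\Big).
\end{equation}
In particular $e^{\pm a}(t)=ct+O(1)$, where the constant $c$ is defined by $ct=2\sum m_{j,S}x_{j,S}$. Let $t$ be recurrent and large. Then the number $c_j$ in \eqref{eq:pinch} must equal $c$, so
\begin{equation}\label{eq:lower}
e^{\pm a}(t)\geq ct+n+1-\delta.
\end{equation}

On the other hand, the distance from $ab_{j,S}/p$ to $\Z$ lies in $(0,\eta]$, while $\eta<\{x_{j,S}\}<\ep$. So the two cardinalities in \eqref{eq:count}, for the two signs, add up to $2\lfloor x_{j,S}\rfloor+1$. Since $d_a+d_{-a}=0$, we conclude from \eqref{eq:mobius} that
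\[
\frac{e^a(t)+e^{-a}(t)}2=\sum_{j,S}m_{j,S}\big(2\lfloor x_{j,S}\rfloor+1\big)\leq ct+N+2N3^{n+1}\ep\leq ct+n+\frac15.
\]
This contradicts \eqref{eq:lower} and proves Theorem \ref{thm:convex}.\qed

\begin{remark}
The assumption on $p$ serves to make $a$ a unit. For small $p$, the indices in the classes $\Z_p^\times$ carry less information. For example, let $p=2$ and $\frac12<\rho<1$, and consider the ellipsoids with frequencies $(1,\rho)$ in $\C^2$ and $(1,2\rho-1,1-\rho)$ in $\C^3$. For irrational $\rho$, the identity $\saw{2x}=\saw{x}+\saw{x+\frac12}$ shows that the shortest orbits on the two quotients have the same index at every odd iterate, although the dimensions differ.
\end{remark}

\section{Proof of Theorem \ref{thm:nondeg}}\label{sec:nondeg}

In this section $p\geq2$ is arbitrary and all iterates of the $\ga_j$ are non-degenerate. In particular, the numbers $\theta_i$ in \eqref{eq:iteration} are irrational.

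For an orbit $y$ of class $a\in\Z_p^\times$, let $\sigma(y)=(-1)^{\mu(y)-1-d_a}$ be the parity of its Morse index \eqref{eq:morse}, and put $\sigma_j=\sigma(\ga_j)$. Set $\iota_j=1$ if $p$ is odd and $\sigma(\ga_j^2)=-\sigma_j$, and $\iota_j=0$ otherwise. For $k$ coprime to $p$, call $\ga_j^k$ \emph{bad} if $k$ is even and $\iota_j=1$, and \emph{good} otherwise.

The generator of $\Z_k$ acts on the negative space of the Hessian at $\ga_j^k$. By \eqref{eq:fixed}, its fixed vectors form the negative space of $\ga_j$, and for even $k$ its $\pm1$-eigenvectors span the negative space of $\ga_j^2$. So the generator reverses orientation exactly when $\ga_j^k$ is bad, and $\sigma(\ga_j^k)=\sigma_j$ when $\ga_j^k$ is good.

\begin{proposition}\label{prop:identity}
For odd $p$, choose $b_j'$ with $2b_j'\equiv b_j\pmod p$. For even $p$, put $b_j'=b_j$. Then, for every $a\in\Z_p^\times$,
\[
\sum_{i=0}^n\saw{a\ell_i/p}=\sum_{j=1}^N\sigma_j\Big(\saw{ab_j/p}-\iota_j\saw{ab_j'/p}\Big).
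\]
\end{proposition}

\begin{proof}
Let $\Theta(a)$ be the left side minus the right side. It is an odd function, so it suffices to prove that $\Theta(a)=\Theta(-a)$.

Let $\chi^a(t)$ be the sum of $\sigma(y)$ over the good orbits of class $a$ and period less than $t$. For regular $t$, the number of positive $k\equiv ab_j\pmod p$ with $kT_j<t$ is
\[
t/(pT_j)-\saw{t/(pT_j)-ab_j/p}-\saw{ab_j/p}.
\]
For odd $p$, the even ones are counted by the same formula with $2T_j$ and $b_j'$ in place of $T_j$ and $b_j$. Hence
\begin{equation}\label{eq:chi}
d_a+2\chi^a(t)=\Lambda t+2\Theta(a)+\omega_a(t),
\end{equation}
where $\Lambda$ is a constant and $\omega_a$ is a finite sum of bounded periodic functions of mean zero.

Take a large prime $q\equiv-1\pmod p$ and coefficients in $\F_q$. Define
\[
f^a(t)=\sum_e(-1)^{e-d_a}\,e\,\dim V^a_e(t),\qquad\kappa^a(t)=f^a(t)-d_a-2\chi^a(t).
\]

\smallskip
\noindent\emph{Step 1. If $qt$ is regular for $-a$ and $\dim V^{-a}(qt)=\dim V^a(t)$, then $\kappa^{-a}(qt)=\kappa^a(t)$.}

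Let $X$ and $X'$ be as in Proposition \ref{prop:smith}. Whether or not the dimensions agree, the difference of their $S^1$-equivariant Poincar\'e series is a polynomial. Its value $\Xi(t)$ at $-1$ is the Euler characteristic of the relative equivariant cohomology of $(X,X')$. So it is additive under the filtration by the sets $Y_{qt}$: when $qt$ crosses the period of an orbit $y=\ga_j^k$ of class $-a$, the number $\Xi$ decreases by the analogous number for the pair \eqref{eq:local}.

If $y$ is bad, this pair and its fixed pair have zero equivariant cohomology, since $q$ is odd. If $y$ is good and $q\nmid k$, the fixed pair is empty and the contribution is $\sigma(y)$. If $y$ is good and $q\mid k$, the two series are $z^i/(1-z)$ and $z^{i'}/(1-z)$ with $i\equiv i'\pmod2$, so the contribution is $0$. The orbits with $q\mid k$ are the $q$-th iterates of the orbits of class $a$, and this iteration preserves goodness and the sign of good orbits. Therefore
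\begin{equation}\label{eq:Xi}
\Xi(t)-\Xi(0^+)=\chi^a(t)-\chi^{-a}(qt).
\end{equation}

When the dimensions agree, as they do for small $t$, both pairs are formal. The polynomial is then $(\mathsf P_X-\mathsf P_{X'})/(1-z^2)$, where $\mathsf P$ is the ordinary Poincar\'e polynomial. Its value at $-1$ is half the derivative of $\mathsf P_X-\mathsf P_{X'}$ there. Using \eqref{eq:euler}, we get
\[
-2\big(\Xi(t)-\Xi(0^+)\big)=\big(f^{-a}(qt)-d_{-a}\big)-\big(f^a(t)-d_a\big).
\]
Comparison with \eqref{eq:Xi} proves the claim.

\smallskip
\noindent\emph{Step 2. There are $l>0$, independent of $q$, and $\kappa\in\R$ with the following property. For each $a'=\pm a$ there are intervals $J$ of length $ql$, arbitrarily far from $0$, such that:}
\begin{itemize}
\item \emph{for regular $t\in J$, the pair $(E,Y_t)$ of class $a'$ is formal and $\kappa^{a'}(t)=\kappa$;}
\item \emph{no orbit $\ga_j^k$ of class $a'$ with period in $J$ has $q\mid k$.}
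\end{itemize}

Each orbit has local homology of dimension at most $2$. By Proposition \ref{prop:bars} and \eqref{eq:les}, $\dim V^{\pm a}(t)$ is therefore bounded independently of $t$ and $q$. Exchanging $a$ and $-a$ if necessary, assume that the maximum over both signs and all regular $t$ is attained by $V^a$ on an open interval $I_0$ of regular values. Let $\kappa$ be the value of $\kappa^a$ on $I_0$. By Proposition \ref{prop:smith} and Step 1, the first condition holds on $q^mI_0$ for the class $(-1)^ma$, for every $m\geq1$.

Choose $l$ so that every interval of length $1$ contains an interval of length $l$ of values regular for both $\pm a$. For large $m$, pick such an interval $I\subset q^{m-1}I_0$. Then $J=qI$ satisfies both conditions for the class $(-1)^ma$. The two parities of $m$ give the two signs.

\smallskip
\noindent\emph{Step 3. For each $a'=\pm a$ we have $\kappa+2\Theta(a')\to0$ as $q\to\infty$.}

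Let $t<t'$ be regular values in $J$ with one non-regular value between them. Then $\Hm^*_{S^1}(Y_{t'},Y_t)$ is finite dimensional, with one generator for each good orbit at this level. The connecting map into the free module $\Hm^*_{S^1}(E,Y_{t'})$ must therefore vanish. Comparing Poincar\'e series gives
\begin{equation}\label{eq:jump}
\sum_e\big(\dim V^{a'}_e(t')-\dim V^{a'}_e(t)\big)z^e=\sum_{y\ \mathrm{good}}\big(z^{\mu(y)+1}-z^{\mu(y)-1}\big).
\end{equation}

By Corollary \ref{cor:support} and \eqref{eq:mean}, there is $D>n+1$, independent of $q$, such that $V^{a'}(t)$ is supported in the bands $|e-ct|<D$ with $c\in\{c_1,\dots,c_N\}$. We take $J$ so far from $0$ that distinct bands are disjoint. For $i=0,1,2$ put
\[
M_{c,i}(t)=\sum_{|e-ct|<D}(-1)^{e-d_{a'}}(e-ct)^i\dim V^{a'}_e(t).
\]
These functions are bounded independently of $q$, and $M_{c,0}$ is constant on $J$ by \eqref{eq:jump}.

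No $c_j$ is zero (compare \cite{CGG2}, which excludes negative mean indices for non-degenerate flows with finitely many orbits). Indeed, if $c_j=0$, then by \eqref{eq:jump} the bounded function $\sum_{|e|<D}e\dim V^{a'}_e(t)$ is non-decreasing on $J$ and grows by at least $2$ at each good iterate of $\ga_j$ of class $a'$. The periods of these iterates have bounded gaps, so this is impossible for large $q$.

On intervals of regular values, $M_{c,2}'=-2cM_{c,1}$. By \eqref{eq:jump} and \eqref{eq:iteration}, a good orbit $\ga_j^k$ with $c_j=c$ makes $M_{c,2}$ jump by
\[
4\sigma_j\big(\mu(\ga_j^k)-k\Delta(\ga_j)\big)=4\sigma_j\sum_ig(k\theta_{j,i}).
\]
As the period runs through $J$, the relevant $k$ run through $O(q)$ consecutive terms of a fixed arithmetic progression. The $\theta_{j,i}$ are irrational and $g$ has mean zero. By Weyl's equidistribution theorem, which is uniform in the starting point, the jumps add up to $o(q)$. Since $M_{c,2}$ is bounded and $c\neq0$, we conclude that $\int_JM_{c,1}\,dt=o(q)$.

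On $J$ we have $f^{a'}(t)=\Lambda't+\sum_cM_{c,1}(t)$, where $\Lambda'=\sum_cc\,M_{c,0}$ lies in a finite set independent of $q$. By \eqref{eq:chi},
\[
\kappa+2\Theta(a')=(\Lambda'-\Lambda)t+\sum_cM_{c,1}(t)-\omega_{a'}(t)\qquad\text{for regular }t\in J.
\]
The last two terms are bounded and $J$ has length $ql$, so $\Lambda'=\Lambda$ for large $q$. Averaging over $J$ proves the claim.

\smallskip
The number $\kappa$ depends on $q$ but is the same for both signs. Hence $\Theta(a)=\Theta(-a)$.
\end{proof}

We now deduce the theorem. Let $\mathcal F$ be the real span of the functions $b\mapsto\saw{ab/p}$ on $\Z_p^\times$, for $a\in\Z_p^\times$. By Proposition \ref{prop:identity}, every $\varphi\in\mathcal F$ satisfies
\[
\sum_{i=0}^n\varphi(\ell_i)=\sum_{j=1}^N\sigma_j\big(\varphi(b_j)-\iota_j\varphi(b_j')\big).
\]
So $N\geq n+1$ as soon as some $\varphi\in\mathcal F$ satisfies
\begin{equation}\label{eq:test}
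\varphi(\ell_i)=1\ \text{for all }i,\qquad|\varphi|\leq1,\qquad|\varphi(2b)-\varphi(b)|\leq1\ \text{for all $b$ if $p$ is odd}.
\end{equation}

In case (ii), $\mathcal F$ contains every odd function. Indeed, $\mathcal F\otimes\C$ is invariant under $\Z_p^\times$, so it contains each character $\vartheta$ for which $\sum_b\bar\vartheta(b)\saw{b/p}\neq0$. As $p$ is a prime power, for odd $\vartheta$ this sum is the Bernoulli number $B_{1,\bar\vartheta}$ of the associated primitive character, which is non-zero \cite[Chapter 4]{Wa}. Let $\varphi$ equal $1$ on the weights, $-1$ on their negatives and $0$ elsewhere. It is well defined because $p\nmid\ell_i+\ell_j$. It satisfies the last condition in \eqref{eq:test} because $p\nmid\ell_i+2\ell_j$.

In case (i), we may change the generator $\psi$ so that all weights equal $1$. If $p$ is even, take $\varphi(b)=\saw{b/p}/\saw{1/p}$. If $p$ is an odd prime power, case (ii) applies. Otherwise $p$ is odd and $p\geq15$, and we take
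\[
\varphi(b)=-\frac{\saw{b/p}+\saw{2b/p}}{1-3/p}.
\]
Since $\saw{x}+\saw{2x}=3x-1$ on $(0,\frac12)$, we have $|\varphi|\leq1=\varphi(1)$. The last condition in \eqref{eq:test} follows from $|\saw{4x}-\saw{x}|\leq\frac34\leq1-\frac3p$. This proves Theorem \ref{thm:nondeg}.\qed

\end{document}
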